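\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\sX{\mathbb{X}}
\def\E{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\reals{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\bV{\mathbf{V}}
\def\bY{\mathbf{Y}}
\def\eps{\epsilon}

\begin{document}

\title{The optimal input of the deletion channel\\ at every deletion probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The binary deletion channel drops each input bit independently with probability $d$. What is known about its optimal inputs comes from expansions around $d=0$. Here we treat every $d\in(0,1)$. We prove that exactly one stationary process achieves capacity, that its output law satisfies the Kuhn--Tucker inequality for all input words up to an absolute additive constant, and that capacity is continuously differentiable in $d$. The optimal process is never Markov or hidden Markov, and its runs are never independent. As $d\to1$ it converges, after rescaling, to a continuous-time process, and sampling this one process is asymptotically optimal.

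The main step is to show that an optimal input synchronizes itself. Given the input and the output, the place in the output that corresponds to a given place in the input has bounded entropy. Optimal inputs can therefore be cut and joined at bounded cost, while the position of the joint can carry an unbounded amount of information. This argument also gives uniqueness of the optimal output for channels with insertions, repetitions and substitutions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A word sent through the binary deletion channel loses each of its bits independently with probability $d$. The receiver sees the remaining bits in order, without their positions. The capacity $C(d)$ is the largest mutual information per input bit, or \emph{rate}, of a stationary input process. Finding $C(d)$ and the inputs that achieve it is the central problem on channels with synchronization errors \cite{Msurvey,CR}.

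Kanoria and Montanari \cite{KM} found an input with i.i.d.\ run lengths whose rate is within $O(d^{3-\eps})$ of capacity for small $d$. They were guided by the expectation that there is a well defined optimal input, and that this input and the capacity vary regularly with $d$. They also asked what the best input is as $d\to1$. We prove that the optimal input is well defined on the whole interval $0<d<1$, and that it lies outside the classes of sources used to bound capacity.

For a stationary binary process with law $\mu$, write $\mu(u)$ for the probability of seeing the word $u$ at a given place. The process has \emph{finite rank} if the matrix $(\mu(uv))_{u,v}$, indexed by pairs of words, has finite rank. This class contains the Markov chains of every order and all hidden Markov processes with finitely many states. The process has \emph{independent runs} if the lengths of its maximal constant blocks are independent, with a law that may depend on the symbol. We write $W_x$ for the law of the channel output when the word $x$ is sent.

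\begin{thm}\label{thm:main}
Let $0<d<1$.
\begin{enumerate}[(i)]
\item Exactly one stationary process $\sX_d$ has rate $C(d)$. It is ergodic, and invariant under complementation and time reversal. If $d_j\to d$, then any stationary processes with rates $C(d_j)-o(1)$ at deletion probabilities $d_j$ converge weakly to $\sX_d$.
\item Let $\nu_d(y)$ be the probability that the output begins with $y$ when $X_1X_2\cdots$ is drawn from $\sX_d$. There is an absolute constant $K$ such that, for every binary word $x$,
\begin{align}\label{eq:KKTmain}
\sum_y W_x(y)\log\frac{W_x(y)}{\nu_d(y)}\le C(d)\,|x|+K\, .
\end{align}
\item Neither $\sX_d$ nor its output $\nu_d$ has finite rank, and neither has independent runs.
\item The function $C$ is continuously differentiable on $(0,1)$.
\end{enumerate}
\end{thm}

Part (ii) is the Kuhn--Tucker condition for this channel. Any stationary law used in place of $\nu_d$ gives an upper bound on capacity, by maximizing the left side of \eqref{eq:KKTmain} over long words and dividing by the length. The law $\nu_d$ makes this bound exact.

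Our second result concerns $d\to1$. Put $p\equiv1-d$. A \emph{signal} is a measurable function $\xi:\reals\to[0,1]$, and signals converge if their integrals over every bounded interval converge. A binary process is \emph{rescaled} to the signal $t\mapsto X_{\lceil t/p\rceil}$. A signal is \emph{sampled} by drawing bits $X_i$, independently given $\xi$, with means $p^{-1}\int_{(i-1)p}^{ip}\xi$.

\begin{thm}\label{thm:limit}
There is a stationary ergodic random signal $\xi_*$ with the following properties.
\begin{enumerate}[(i)]
\item If $d_j\to1$, then any stationary processes with rates $(1-o(1))\,C(d_j)$ converge in law to $\xi_*$ after rescaling. In particular this holds for $\sX_{d_j}$.
\item For $p\le1/4$, sampling $\xi_*$ gives a process of rate at least $C(d)-Kp^2\log(1/p)$, where $K$ is an absolute constant.
\end{enumerate}
\end{thm}

Since $C(d)\ge p/9$ \cite{MD}, the loss in (ii) is negligible compared with capacity. Thus $\xi_*$ plays the role near $d=1$ that the i.i.d.\ Bernoulli$(1/2)$ process plays near $d=0$.

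\begin{remark}
These results are structural. We do not obtain formulas for $C(d)$, $\sX_d$ or $\xi_*$, and we do not improve the numerical bounds on capacity.
\end{remark}

\subsection{Related work}

The coding theorem for synchronization channels is due to Dobrushin \cite{Dob}. The formulation as a maximum over stationary processes is in \cite{KM}. Markov and hidden Markov inputs with growing memory approach capacity \cite{Dob,LT,TPFV}. Theorem \ref{thm:main}(iii) shows that they never reach it.

Lower bounds have mostly used finite-state inputs or independent runs \cite{DG,DM,KD}. Upper bounds use side information or auxiliary output laws \cite{DMP,FD,Cher,Soy}. Papailiopoulos \cite{Pap} recently combined such methods in a computer-assisted determination of $C(d)$ to within $0.0095$ bits for all $d$. Cheraghchi \cite{Cher} pointed out that optimality of i.i.d.\ run lengths had not been excluded at any $d$. We exclude it at every $d$. We know of no earlier proof of uniqueness of the optimal input at any $d\in(0,1)$.

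Dalai \cite{Dalai} proved that $C(d)/(1-d)$ has a limit as $d\to1$. Aghajan and Duman \cite{AD} identified it with the corresponding limit for the Poisson-repeat channel of \cite{MD}. Those results concern the value of capacity, whereas Theorem \ref{thm:limit} concerns the inputs.

For discrete memoryless channels, the Kuhn--Tucker conditions and uniqueness of the optimal output are classical \cite[Section 4.5]{Gal}. That proof does not extend to stationary processes, because entropy rate is affine and not strictly concave. In its place we adapt the energy--entropy argument against phase coexistence in one dimension, which goes back to Landau; see \cite{SS}. The comparison of two posterior samples in Section \ref{sec:sync} is a standard device in Bayesian inference. The analytic continuation in Section \ref{sec:invert} is in the spirit of the complex-analytic methods of trace reconstruction \cite{DOS,NP}.

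\subsection{Consequences for codes and capacity bounds}

The process $\sX_d$ fixes the local statistics of every good code, as the optimal output law does for memoryless channels \cite{SV}.

\begin{coro}\label{coro}
Let $0<d<1$.
\begin{enumerate}[(i)]
\item Fix a word $v$ and $\eps>0$. Call $x\in\{0,1\}^n$ atypical if the frequency of $v$ in $x$ differs from its probability under $\sX_d$ by more than $\eps$. Under $\sX_d$, the probability that $X_1^n$ is atypical decays exponentially in $n$. In any sequence of codes with rate tending to $C(d)$ and vanishing error probability, the fraction of atypical codewords tends to zero.
\item For each $r$, the rates of hidden Markov inputs with $r$ states are bounded away from $C(d)$.
\item For every Markov law $q$ of finite order with positive transition probabilities,
\[
\liminf_{n\to\infty}\frac1n\max_{|x|=n}\sum_yW_x(y)\log\frac{W_x(y)}{q(y)}>C(d)\, .
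\]
\end{enumerate}
\end{coro}

\subsection{Notation}

Logarithms are in base $2$, and $h$ is the binary entropy function. Juxtaposition of words is concatenation, $|x|$ is length, $w^m$ is $m$ copies of $w$, and $X_1^n\equiv X_1\cdots X_n$. Every stationary law gives the empty word probability $1$. The letter $K$ denotes a finite positive constant that may change from line to line. Unless we say otherwise, it depends only on the parameter $\kappa$ of Definition \ref{def:regular}. For a random variable $N$ with values in $\{0,1,\dots\}$ we use the standard bounds
\[
H(N)\le\log\big(e(1+\E N)\big)\, ,\qquad H(N)\le 1+\E N\, .
\]

\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces a class of channels that includes the deletion channel and its limit as $d\to1$. Section \ref{sec:intuition} describes the argument informally. Section \ref{sec:outline} lists the main lemmas and deduces Theorem \ref{thm:main}, and Section \ref{sec:proofs} proves them. Section \ref{sec:discussion} collects open questions. The appendices contain the proofs of the preliminary facts, of Theorem \ref{thm:limit} and of Corollary \ref{coro}.

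\section{Preliminaries}
\label{sec:prelim}

Let the input alphabet $\cA$ be a compact metric space. The channel replaces each letter $a$, independently, by a random binary word $Y(a)$, possibly empty, and concatenates the results. We assume that $\prob(Y(a)=y)$ is continuous in $a$ for each $y$. For a word $x$, we call the output $Y(x)$ and its law $W_x$. For a word $x$ and a random word $X$, put
\[
F(x)\equiv H(Y(x))\, ,\qquad I(X)\equiv I(X;Y(X))=H(Y(X))-\E F(X)\, .
\]
For measurable $B\subseteq\cA^n$, let $c(B)$ be the supremum of $I(X)$ over random words in $B$, and let $c_n\equiv c(\cA^n)$.

Revealing a block boundary to the receiver shows that $I(XX')\le I(X)+I(X')$ whenever $X$ and $X'$ have fixed lengths. Hence the following limits exist, the second for each stationary process $\sX$:
\begin{align}\label{eq:inf}
C\equiv\lim_n\frac{c_n}{n}=\inf_n\frac{c_n}n\, ,\qquad
I(\sX)\equiv\lim_n\frac{I(X_1^n)}n=\inf_n\frac{I(X_1^n)}n\, .
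\end{align}
For the deletion channel $C$ is the operational capacity \cite{Dob}. We call $\sX$ \emph{optimal} if it is stationary and $I(\sX)=C$. Ergodicity is not assumed.

\begin{definition}\label{def:regular}
The channel is \emph{$\kappa$-regular} if $\lambda\equiv\E|Y(a)|$ does not depend on $a$ and, for all $a$,
\[
\E\, e^{|Y(a)|/\kappa}\le\kappa\, ,\qquad \prob(|Y(a)|\ge1)\ge1/\kappa\, ,\qquad C\ge1/\kappa\, .
\]
\end{definition}

Mitzenmacher and Drinea \cite{MD} proved that $C(d)\ge p/9$ for all $d$. So the deletion channel is $(9/p)$-regular. If blocks of $\ell\equiv\lceil1/p\rceil$ bits are taken as letters, then $1\le p\ell\le2$ and the channel is $9$-regular for every $d$.

In the rest of this section the channel is $\kappa$-regular. Then $1/\kappa\le\lambda\le\kappa^2$ and $F(x)\le K|x|$. Output lengths have uniformly exponential tails, so $I(X)$ is weakly continuous in the law of $X\in\cA^n$. In particular, finitely supported laws suffice in the definition of $c(B)$.

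\paragraph{The output law.}
Let $\sX$ be stationary and let $V_i$ be the word produced by $X_i$. Define $\nu(v)$ as $1/\lambda$ times the expected number of occurrences of $v$ in $V_1V_2\cdots$ that begin inside $V_1$. We have $|V_1\cdots V_n|/n\to\lambda$ almost surely. By the ergodic theorem, the frequency of $v$ in long prefixes of $V_1V_2\cdots$ converges almost surely to a random variable $\Lambda(v)$, and
\begin{align}\label{eq:freq}
\E\Lambda(v)=\nu(v)\, .
\end{align}
Thus $\nu$ is the law of a stationary binary process, which we call the \emph{output law} of $\sX$. For the deletion channel, $\nu(v)$ is the probability that the output of $X_1X_2\cdots$ begins with $v$. By \eqref{eq:freq}, it is unchanged when bits are grouped into blocks.

\paragraph{Two functionals.}
For a random word $X$ of bounded, possibly random, length with output $Y$, and for a stationary binary law $\nu$, define
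\[
\Phi(X)\equiv H\big(Y\,\big|\,|Y|\big)-\E F(X)=I(X)-H(|Y|)\, ,\qquad
D_\nu(x)\equiv\sum_yW_x(y)\log\frac{W_x(y)}{\nu(y)}\, .
\]
The function $R(y)\equiv\prob(|Y|=|y|)\,\nu(y)$ is a probability distribution on words, and
\begin{align}\label{eq:dual}
\E D_\nu(X)-\Phi(X)=D(P_Y\|R)\ge0\, .
\end{align}

The next lemma is a variable-length version of the block comparison in \cite{FD}.

\begin{lemma}\label{lemma:phi}
\begin{enumerate}[(i)]
\item If $X,X'$ are independent then $\Phi(XX')\ge\Phi(X)+\Phi(X')$.
\item $\Phi(X)\le C\,\E|X|$. Consequently $c_n\le nC+\log(K(n+1))$.
\item If $|X|=n$, then concatenating independent copies of $X$ and applying a uniform random shift gives a stationary process of rate at least $\Phi(X)/n$.
\item An optimal process exists.
\end{enumerate}
\end{lemma}

When $n$ bits are sent through the deletion channel, $H(|Y|)\le\log(n+1)$. Hence
\begin{align}\label{eq:FD}
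nC(d)\le c_n\le nC(d)+\log(n+1)\, .
\end{align}
In particular $C(d)$ is continuous, being a uniform limit of continuous functions.

\paragraph{Edit distance.}
Let $\rho(y,y')$ be the least number of insertions and deletions that turn $y$ into $y'$. Let $\omega(x,x')$ be the minimum of $\E\rho(Y(x),Y(x'))$ over all couplings. This is a pseudometric, and $\omega(xz,x'z')\le\omega(x,x')+\omega(z,z')$. By Kantorovich--Rubinstein duality, $\omega(x,x')$ is the supremum of $\E g(Y(x))-\E g(Y(x'))$ over functions $g$ that are $1$-Lipschitz for $\rho$.

\begin{lemma}\label{lemma:edit}
\begin{enumerate}[(i)]
\item Let $0<\delta\le1/2$ and $\psi(\delta)\equiv\delta(\log(6/\delta)+2\lambda)$. If random binary words satisfy $\E\rho(Y,Y')\le\delta t$ and $\E|Y'|\le\lambda t$, then $H(Y|Y')\le1+t\psi(\delta)$.
\item If $g$ is $1$-Lipschitz, $|x|\le t$ and $0<\eps\le1$, then
\[
\prob\big(|g(Y(x))-\E g(Y(x))|\ge\eps t\big)\le2e^{-\eps^2t/K}\, .
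\]
\item For each $\gamma>0$ there is $L=L(\gamma,\kappa)\ge1$ such that $\cA$ can be split into at most $2^L$ measurable classes of $\omega$-diameter at most $\gamma$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix \ref{app:prelim}.

\section{Intuition behind the main theorem}
\label{sec:intuition}

This section is informal and is not used in the proofs.

Suppose that two optimal inputs had different output laws. The sender could start with one and switch to the other at a time chosen among $n$. The receiver could estimate this time, and would gain an amount of information that grows without bound with $n$. If the switch costs only a bounded number of bits, repeating it beats capacity.

The difficulty is the cost of the switch. Cutting an input between $x$ and $x'$ raises the noise entropy by
\begin{align}\label{eq:S}
S(x,x')\equiv F(x)+F(x')-F(xx')=H\big(|Y(x)|\;\big|\;Y(x)Y(x')\big)\, .
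\end{align}
This is the uncertainty about the position of the cut in the output, for an observer who knows the input. For periodic words it grows logarithmically with the length, which is as fast as the gain can grow.

\medskip
\noindent{\bf Key observation:} \emph{An input that is hard to align with its output carries little information.}
\medskip

If two plausible alignments differ by $t$ letters, then consecutive input blocks of length $t$ must have nearly the same output distribution. A sequence of $k$ such blocks carries little more information than one of them, and so much less than $ktC$. An optimal input contains such stretches with exponentially small probability. Hence $S$ has bounded mean along optimal inputs.

The same reasoning gives \eqref{eq:KKTmain}. Insert a word $x$ at a random place in an optimal input. If $x$ produces $y$, the receiver can narrow the place down to the occurrences of $y$, and so learns $\log(1/\nu(y))$ bits about it. The price is $F(x)$ bits of noise, $|x|$ channel uses and a bounded cost for cutting. Optimality forbids a net gain.

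Finally, if the optimal input had finite rank or independent runs, then $-\log\nu$ would be additive up to errors of bounded mean. Inequality \eqref{eq:KKTmain} would also be nearly tight along some periodic word $w^m$. Together these would make $F(w^m)$ nearly additive in $m$, whereas $S(w^m,w^m)$ diverges.

\section{Proof of the main theorem: Outline}
\label{sec:outline}

The first five lemmas hold for every $\kappa$-regular channel. We begin with the fact that optimal inputs avoid sets of low capacity.

\begin{lemma}\label{lemma:rare}
If $\sX$ is optimal and $B\subseteq\cA^n$ is measurable, then
\[
\prob(X_1^n\in B)\le K\sqrt n\;2^{-(nC-c(B))/2}\, .
\]
\end{lemma}

The next lemma is the synchronization property. Either side of a cut is enough to control $S$, whatever lies on the other side.

\begin{lemma}\label{lemma:sync}
There are functions $\sigma^+$ and $\sigma^-$, of right-infinite and left-infinite sequences respectively, with values in $[0,\infty]$, such that
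\[
S(x,x')\le\sigma^+(z)\ \text{ if $x'$ is a prefix of $z$},\qquad
S(x,x')\le\sigma^-(z)\ \text{ if $x$ is a suffix of $z$}.
\]
Every optimal $\sX$ satisfies $\E\sigma^+(X_1X_2\cdots)\le K$ and $\E\sigma^-(\cdots X_{-1}X_0)\le K$.
\end{lemma}

An \emph{$n$-segment} of $\sX$ is the word $Z=X_1^N$, where $N$ is uniform on $\{1,\dots,n\}$ and independent of $\sX$. Segments of optimal inputs attain the bound of Lemma \ref{lemma:phi}(ii) up to a constant.

\begin{lemma}\label{lemma:segment}
If $Z$ is an $n$-segment of an optimal process, then
\[
\Phi(Z)\ge C\,\E|Z|-K\, ,\qquad H(|Y(Z)|)\ge\log n-K\, .
\]
\end{lemma}

Joining segments yields the next two statements.

\begin{lemma}\label{lemma:KKT}
If $\nu$ is the output law of an optimal process, then $D_\nu(x)\le C|x|+K$ for every word $x$.
\end{lemma}

\begin{lemma}\label{lemma:output}
All optimal processes have the same output law.
\end{lemma}

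The last three lemmas concern the deletion channel with $0<d<1$.

\begin{lemma}\label{lemma:invert}
The law of a stationary input is determined by its output law. If the output has finite rank, so does the input. If the output has i.i.d.\ runs, then the input has independent runs.
\end{lemma}

\begin{lemma}\label{lemma:periodic}
An ergodic optimal process has neither finite rank nor i.i.d.\ runs.
\end{lemma}

\begin{lemma}\label{lemma:slope}
If there is a weakly continuous family $(\sX_d)_{0<d<1}$ of optimal processes, then $C$ is continuously differentiable on $(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) An optimal process exists by Lemma \ref{lemma:phi}(iv), and it is unique by Lemmas \ref{lemma:output} and \ref{lemma:invert}. Complementation and reversal preserve the rate, so they preserve $\sX_d$. Suppose that $\sX_d$ is a mixture of two stationary processes with positive weights. Conditioning on the component lowers $I(X_1^n)$ by at most one bit. So both components are optimal, and hence equal. This proves ergodicity.

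Let $\sX$ be a subsequential limit of processes with rates $C(d_j)-o(1)$. By \eqref{eq:inf} and the continuity of $C$, it satisfies $I(X_1^n)\ge nC(d)$ for every $n$. Hence $\sX=\sX_d$, and convergence follows by compactness.

(ii) Take blocks of $\ell$ bits as letters. This channel is $9$-regular, and $\sX_d$ is optimal for it. Lemma \ref{lemma:KKT} gives \eqref{eq:KKTmain} when $\ell$ divides $|x|$. Otherwise pad $x$ with a word $z$ of length less than $\ell$. Since $\nu_d(yy')\le\nu_d(y)$ and $F(xz)\le F(x)+F(z)$, we have $D_{\nu_d}(x)\le D_{\nu_d}(xz)+F(z)$. Both $F(z)$ and $C(d)|z|\le p\ell$ are bounded by absolute constants.

(iii) By invariance under complementation, independent runs of $\sX_d$ or of $\nu_d$ would be i.i.d. The claim now follows from Lemmas \ref{lemma:invert} and \ref{lemma:periodic}.

(iv) By (i), $d\mapsto\sX_d$ is weakly continuous. Apply Lemma \ref{lemma:slope}.
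\end{proof}

\section{Proofs of the Lemmas}
\label{sec:proofs}

\subsection{Sets of low capacity}

\begin{proof}[Proof of Lemma \ref{lemma:rare}]
Put $\beta\equiv\prob(X_1^n\in B)$ and $\Delta\equiv nC-c(B)$, and assume $\beta>0$. Split $X_1^{nN}$ into $N$ blocks of length $n$, and mark the blocks that lie in $B$. The pattern of marks has entropy at most $Nh(\beta)$.

Condition on a pattern with $J$ marks. The input then consists of $J$ blocks in $B$ and $J+1$ gaps, whose lengths $g_0,\dots,g_J\ge0$ sum to $n(N-J)$. By subadditivity, Lemma \ref{lemma:phi}(ii) and concavity of the logarithm, the conditional mutual information is at most
\[
Jc(B)+\sum_{i=0}^J\big[g_iC+\log(K(g_i+1))\big]
\le nNC-J\Delta+(J+1)\log\frac{K(nN+1)}{J+1}\, .
\]
The right side is concave in $J$, and $\E J=N\beta$. Since $I(X_1^{nN})\ge nNC$, we get
\[
N\beta\Delta\le Nh(\beta)+(N\beta+1)\log\frac{K(nN+1)}{N\beta+1}\, .
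\]
Divide by $N\beta$, let $N\to\infty$, and use $h(\beta)\le\beta\log(e/\beta)$. The result is $\Delta\le\log(eKn/\beta^2)$.
\end{proof}

\subsection{Optimal inputs synchronize}
\label{sec:sync}

\begin{proof}[Proof of Lemma \ref{lemma:sync}]
We construct $\sigma^+$. The same construction for the mirror image of the channel gives $\sigma^-$.

Choose $\gamma\in(0,1/4]$, depending only on $\kappa$, with $\psi(2\gamma)\le1/(4\kappa)$. Take $L$ from Lemma \ref{lemma:edit}(iii), and set $k\equiv\lceil4\kappa L\rceil$ and $\eta\equiv\gamma/k$. For $t\ge1$ define
\[
B_t\equiv\big\{u_1\cdots u_k:\ u_i\in\cA^t,\ \ \omega(u_i,u_{i+1})\le\eta t\ \text{ for }1\le i<k\big\}\, .
\]

\emph{Step 1: $B_t$ has low capacity.}
Let $U_1\cdots U_k$ be a random word in $B_t$ with finitely many values. Let $Q$ be the list of the classes of the letters of $U_1$, so that $H(Q)\le Lt$. For each value of $Q$, fix a word $u_Q$ with that list. Then for every $i$,
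\[
\omega(u_Q,U_i)\le\gamma t+k\eta t=2\gamma t\, .
\]
Given $(Q,U_i)$, draw $Y_i\sim W_{U_i}$ and $Y'\sim W_{u_Q}$ from an optimal coupling. Given $Q$, the word $Y'$ is independent of $U_i$. So Lemma \ref{lemma:edit}(i) gives
\[
I(U_i;Y_i|Q)\le H(Y_i|Y')\le1+t/(4\kappa)\, .
\]
Summing over $i$,
\[
c(B_t)\le Lt+k+\frac{kt}{4\kappa}\le k+\frac{ktC}2\, .
\]
By Lemma \ref{lemma:rare}, an optimal process satisfies $\prob(X_1^{kt}\in B_t)\le Ke^{-t/K}$. Define
\[
\tau(z)\equiv\sup\{t\ge1:\ z_1^{kt}\in B_t\}\, ,
\]
with $\sup\emptyset=0$. It follows that $\E\tau(X_1X_2\cdots)\le K$. We will show that $\sigma^+\equiv K(1+\tau)$ has the required property.

\emph{Step 2: two alignments.}
Fix a word $x$ and a sequence $z$ with $\tau=\tau(z)<\infty$. Conditioning on $Y(x'')$ in \eqref{eq:S} shows that $S(x,x')\le S(x,x'x'')$. It is therefore enough to bound $S(x,z_1^{kn})$ as $n\to\infty$.

Send $xz_1^{kn}$ through the channel. A \emph{realization} is the list $(Y(x),V_1,\dots,V_{kn})$, where $V_j$ is the output of $z_j$. Let $Y$ be its concatenation. Given $Y$, draw a second realization independently from the same conditional law, and denote its entries with primes. Each realization, taken alone, has the law of the channel.

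Let $M$ and $M'$ be the lengths of the two outputs of $x$. Put $A_j\equiv|V_1\cdots V_j|$ and $A'_j\equiv|V'_1\cdots V'_j|$. By conditional independence and symmetry,
\begin{align}\label{eq:replica}
S(x,z_1^{kn})=H(M|Y,M')\le H(M'-M)\le2+2\,\E(M'-M)^+\, .
\end{align}
For $1\le t\le n$, consider the event
\[
E_t\equiv\{A_{t-1}<M'-M\le A_t\}\, .
\]

\emph{Step 3: $\prob(E_t)\le Ke^{-t/K}$ for $\tau<t\le n$.}
Write $z_1^{kt}=u_1\cdots u_k$ with $|u_i|=t$. This word is not in $B_t$. So there are $i<k$ and a $1$-Lipschitz function $g$ with
\begin{align}\label{eq:gap}
\E g(Y(u_{i+1}))-\E g(Y(u_i))>\eta t\, .
\end{align}
Let $G$ be the output of $u_{i+1}$ in the first realization, and $G'$ the output of $u_i$ in the second. Both are subwords of $Y$. They occupy the intervals
\[
\big(M+A_{it},\ M+A_{(i+1)t}\big]\qquad\text{and}\qquad\big(M'+A'_{(i-1)t},\ M'+A'_{it}\big]\, .
\]
Apply Lemma \ref{lemma:edit}(ii) to $g$ and to the length, and use the exponential tail of $|V_t|$. Outside an event of probability $Ke^{-t/K}$, all of the following hold:
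\begin{gather*}
|V_t|\le\frac{\eta t}{16}\, ,\qquad
|A_{jt}-\lambda jt|\le\frac{\eta t}{16}\, ,\qquad |A'_{jt}-\lambda jt|\le\frac{\eta t}{16}\quad(0\le j\le k),\\
|g(G)-\E g(G)|\le\frac{\eta t}4\, ,\qquad|g(G')-\E g(G')|\le\frac{\eta t}4\, .
\end{gather*}
Suppose that $E_t$ holds as well. Then $|M'-M-A_t|\le|V_t|$. So the left endpoints of the two intervals differ by at most $\eta t/4$, and so do the right endpoints. Hence $\rho(G,G')\le\eta t/2$, and $\E g(G)-\E g(G')\le\eta t$. This contradicts \eqref{eq:gap}. Thus $E_t$ lies in the exceptional event.

\emph{Step 4: conclusion.}
If $M'>M$, then either some $E_t$ occurs or $M'>A_n$. For $n\ge\tau$ this gives
\[
\E(M'-M)^+\le\E A_\tau+\sum_{\tau<t\le n}\E[A_t;E_t]+\E[M';M'>A_n]\, .
\]
The first term is $\lambda\tau$. The sum is at most $K$, by Step 3, the Cauchy--Schwarz inequality and $\E A_t^2\le Kt^2$. The last term tends to zero, because $M'$ has a fixed integrable law and $A_n\to\infty$ in probability. Now \eqref{eq:replica} gives the bound $K(1+\tau)$.
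\end{proof}

\subsection{Cutting and joining optimal inputs}

\begin{proof}[Proof of Lemma \ref{lemma:segment}]
The sequences $H_m\equiv H(Y(X_1^m))$ and $F_m\equiv\E F(X_1^m)$ are subadditive. Let $\bar H$ and $\bar F$ be the limits of $H_m/m$ and $F_m/m$. Then $C=\bar H-\bar F$ and $H_m\ge m\bar H$.

Lemma \ref{lemma:sync} gives $F_{m+m'}\ge F_m+F_{m'}-K$. Iterating, $F_{jm}\ge j(F_m-K)$, so $F_m\le m\bar F+K$. Therefore
\begin{align}\label{eq:FZ}
\E F(Z)\le\bar F\,\E N+K\, .
\end{align}

Next let $N_1,\dots,N_j$ be independent copies of $N$, with partial sums $T_1,\dots,T_j$. They are independent of $\sX$ and of the sequence $\bV=(V_1,V_2,\dots)$ of outputs of its letters. Cut $X_1^{T_j}$ at the times $T_i$, and let $\bY$ be the list of the outputs of the $j$ pieces. Each entry of $\bY$ has the law of $Y(Z)$, so
\[
jH(Y(Z))\ge H(\bY|T_j)=I(\bY;\bV|T_j)+H(\bY|\bV,T_j)\, .
\]
The word $Y(X_1^{T_j})$ is a function of $\bY$, and also of $(\bV,T_j)$. Hence the first term is at least $\E H_{T_j}\ge j\bar H\,\E N$.

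For the second term, let $G_i$ be the number of consecutive empty words in $\bV$ immediately after time $T_i$. Then $\E G_i\le\kappa$, so $H(G_i)\le K$. Given $\bV$, the length $|V_1\cdots V_{T_i}|$ determines $T_i+G_i$. Thus $\bV$, $\bY$ and $G_1,\dots,G_j$ determine $N_1,\dots,N_j$, and
\[
H(\bY|\bV,T_j)\ge H(N_1,\dots,N_j|T_j)-jK\ge j\log n-\log(jn)-jK\, .
\]
Dividing by $j$ and letting $j\to\infty$, we obtain
\[
H(Y(Z))\ge\bar H\,\E N+\log n-K\, .
\]
Also $H(|Y(Z)|)\le\log n+K$, since $\E|Y(Z)|\le\lambda n$. Together with \eqref{eq:FZ}, these two bounds give the first claim.

Finally take $j=1$. Since $\bV$, $|Y(Z)|$ and $G_1$ determine $N$, we have $\log n=H(N|\bV)\le H(|Y(Z)|)+K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:KKT}]
Let $Z,Z'$ be independent $n$-segments of the optimal process, and send $ZxZ'$. Write the output as $Y=UVU'$, where the independent words $U,V,U'$ come from $Z,x,Z'$. Put $A\equiv|U|$ and $A'\equiv|U'|$. Then
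\begin{align*}
H\big(Y\,\big|\,|Y|\big)&\ge H(Y|V,A+A')\\
&=H(U,U'|A+A')-H(A|Y,V)\\
&=2H(U|A)+2H(A)-H(A+A')-H(A|Y,V)\\
&\ge2H(U|A)+\log n-K-H(A|Y,V)\, .
\end{align*}
The last step uses the second claim of Lemma \ref{lemma:segment} and $H(A+A')\le\log n+K$.

We also have $\E F(ZxZ')\le2\E F(Z)+F(x)$. So Lemma \ref{lemma:phi}(ii) gives
\[
C\,(2\E|Z|+|x|)\ge\Phi(ZxZ')\ge2\Phi(Z)-F(x)+\log n-K-H(A|Y,V)\, .
\]
By the first claim of Lemma \ref{lemma:segment},
\begin{align}\label{eq:insert}
\log n-H(A|Y,V)-F(x)\le C|x|+K\, .
\end{align}

Given $V=v$, the number $A$ marks one of the occurrences of $v$ in $Y$. By the definition of $\nu$, each of $U$ and $U'$ contains on average at most $\lambda n\nu(v)$ occurrences of a nonempty word $v$. There are at most $2|v|+1$ others. Jensen's inequality gives
\[
H(A|Y,V=v)\le\log\big(2\lambda n\,\nu(v)+2|v|+1\big)\, .
\]
This also holds for empty $v$, because $0\le A\le|Y|$. Substituting in \eqref{eq:insert},
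\[
-\sum_vW_x(v)\log\Big(2\lambda\,\nu(v)+\frac{2|v|+1}n\Big)-F(x)\le C|x|+K\, .
\]
Let $n\to\infty$. By monotone convergence the left side tends to $D_\nu(x)-\log(2\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:output}]
Let $\sX'$ and $\sX''$ be optimal, and realize them and their channels independently. Let $\nu$ be the output law of $\sX'$. Let $Z',Z''$ be independent $n$-segments of the two processes, with lengths $N',N''$, and let $Y$ be the output of $Z'Z''$. Put $R_n(y)\equiv\prob(|Y|=|y|)\,\nu(y)$. By \eqref{eq:dual} and Lemmas \ref{lemma:phi}(i), \ref{lemma:segment} and \ref{lemma:KKT},
\[
D(P_Y\|R_n)\le\E D_\nu(Z'Z'')-\Phi(Z')-\Phi(Z'')\le K\, .
\]
By data processing, $P_Y(E)\log(1/R_n(E))\le K+1$ for every event $E$. So events whose probability tends to zero under $R_n$ also have probability tending to zero under $P_Y$.

Fix a word $v$. Let $\varphi(y)$ be the frequency of $v$ in $y$, minus its frequency in the prefix of $y$ of length $\lfloor\sqrt{|y|}\rfloor$. The law $\nu$ is stationary and $|Y|\to\infty$ in probability. So the ergodic theorem shows that $\varphi\to0$ in probability under $R_n$. Hence $\varphi(Y)\to0$ in probability under the true law as well.

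Let $\Lambda'$ and $\Lambda''$ be the limiting frequencies of $v$ in the outputs of $\sX'$ and $\sX''$. With probability tending to one, the prefix in the definition of $\varphi(Y)$ lies within the output of $Z'$. Therefore
\[
\varphi(Y)-\frac{N''}{N'+N''}\,(\Lambda''-\Lambda')\longrightarrow0\quad\text{in probability.}
\]
The ratio is independent of $(\Lambda',\Lambda'')$, and is at least $1/2$ with probability at least $1/2$. It follows that $\Lambda'=\Lambda''$ almost surely. By \eqref{eq:freq}, the two output laws agree on $v$.
\end{proof}

\subsection{Recovering the input from the output}
\label{sec:invert}

For the rest of Section \ref{sec:proofs}, the channel is the deletion channel and letters are bits. Let $\mu$ be a stationary input law and $\nu$ its output law. We first record two facts.

Let $\alpha(y|u)$ be the probability that $u$ produces $y$ and the last bit of $u$ survives. For empty $u$, set $\alpha(y|u)=1$ if $y$ is empty and $0$ otherwise. Cutting the input after the last survivor that contributes to $y$, and after the last that contributes to $y'$, gives
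\begin{align}\label{eq:alpha}
\nu(y)=\sum_u\alpha(y|u)\,\mu(u)\, ,\qquad
\nu(yy')=\sum_{u,v}\alpha(y|u)\,\mu(uv)\,\alpha(y'|v)\, .
\end{align}
In particular, deletions do not increase the rank.

Second, if $\mu$ has i.i.d.\ runs then so does $\nu$, as is well known \cite{DM}. Indeed, the numbers of survivors of successive input runs are i.i.d. Each new output run starts at an input run conditioned to have a survivor, independently of the earlier output runs. Let $\theta_0,\theta_1>0$ be the probabilities that an input run has no survivor and one survivor. By alternating these two events we see that the output run-length law satisfies
\begin{align}\label{eq:qlower}
q(l)\ge\theta_1(\theta_0\theta_1)^{l-1}\, .
\end{align}

\begin{proof}[Proof of Lemma \ref{lemma:invert}]
Let $\nu^{(s)}$ be the output law of $\mu$ at deletion probability $s\in[0,1)$. For a word $y$ of length $m\ge1$,
\[
\nu^{(s)}(y)=(1-s)^{m-1}\sum_{1=t_1<t_2<\dots<t_m}s^{t_m-m}\;\prob(X_{t_1}=y_1,\dots,X_{t_m}=y_m)\, .
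\]
This series is analytic in the complex disc $|s|<1$, and equals $\mu(y)$ at $s=0$. For $d<s<1$, the law $\nu^{(s)}$ is obtained from $\nu^{(d)}$ by further deletions with probability $(s-d)/(1-d)$. So $\nu^{(d)}$ determines these analytic functions on an interval, and hence determines $\mu$.

If $\nu^{(d)}$ has rank $r$, then all minors of order $r+1$ of $(\nu^{(s)}(uv))_{u,v}$ vanish for $d\le s<1$. They therefore vanish at $s=0$.

If $\nu^{(d)}$ has i.i.d.\ runs, then for $d\le s<1$, for $b\in\{01,10\}$ and for all $u,v$,
\[
\nu^{(s)}(ubv)\,\nu^{(s)}(b)=\nu^{(s)}(ub)\,\nu^{(s)}(bv)\, .
\]
These identities also extend to $s=0$. There they say that the past and the future are independent given a change of symbol, which is independence of the runs.
\end{proof}

\subsection{Periodic words}

\begin{proof}[Proof of Lemma \ref{lemma:periodic}]
Suppose that $\sX$ is ergodic and optimal, with law $\mu$ and output law $\nu$, and that it has finite rank or i.i.d.\ runs. In this proof $K$ may depend on $d$ and $\mu$. By Lemma \ref{lemma:KKT}, $\nu(y)>0$ for every $y$.

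In the case of i.i.d.\ runs, let $a(y)$ and $b(y)$ be the lengths of the first and last runs of $y$, both zero for empty $y$. In the case of finite rank, set $a=b=0$. We first show that there is a nonempty word $w$ such that, for all $m\ge1$ and all words $u,y,y'$,
\begin{gather}
\mu(w^m)>0\, ,\qquad \max\{\mu(uw^m),\mu(w^mu)\}\le K\mu(u)\mu(w^m)\, ,\label{eq:H1}\\
\Big|\log\frac{\nu(yy')}{\nu(y)\nu(y')}\Big|\le K\big(1+b(y)+a(y')\big)\, .\label{eq:H2}
\end{gather}

\emph{Step 1: finite rank.}
For $\mu(u)>0$, let $\mu_u(v)\equiv\mu(uv)/\mu(u)$. These functions of $v$ span a finite-dimensional space $\cU$, which contains $\mu$. Since $\mu_u(v)\le\mu(v)/\mu(u)$, the formula
\[
\|\phi\|\equiv\sup_{v:\,\mu(v)>0}|\phi(v)|/\mu(v)
\]
defines a finite norm on $\cU$. It is equivalent to the supremum norm, so $\|\mu_u\|\le K$ uniformly in $u$. In other words,
\begin{align}\label{eq:submult}
\mu(uv)\le K\mu(u)\mu(v)\, .
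\end{align}
By \eqref{eq:alpha}, $\nu$ satisfies the same inequality.

For a word $w$, the operator $(T_w\phi)(v)\equiv\phi(wv)$ preserves $\cU$. Put $T\equiv T_0+T_1$. By ergodicity, $J^{-1}\sum_{j<J}T^j\mu_u\to\mu$ pointwise as $J\to\infty$. As $\cU$ is finite-dimensional and the $\mu_u$ are bounded, the convergence holds in $\|\cdot\|$, uniformly in $u$. So there is a $J$ such that, for all $u,v$,
\[
\frac1J\sum_{j=0}^{J-1}\ \sum_{|g|=j}\mu(ugv)\ge\frac12\,\mu(u)\mu(v)\, .
\]
For nonempty $y'$ we have $\alpha(y'|gv)\ge d^{|g|}\alpha(y'|v)$. Use this in \eqref{eq:alpha} for each length $|g|=j<J$, and average over $j$. The result is $\nu(yy')\ge\frac12d^J\nu(y)\nu(y')$. This proves \eqref{eq:H2}.

Since $T\mu=\mu$, the operator $T$ is not nilpotent. So $T^j=\sum_{|w|=j}T_w$ has nonzero trace for some $j\ge1$. Hence some $T_w$ with $w$ nonempty is not nilpotent, and then $\mu(w^m)>0$ for all $m$. With \eqref{eq:submult}, this proves \eqref{eq:H1}.

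\emph{Step 2: i.i.d.\ runs.}
Choose a run length $l$ of positive probability, and let $w\equiv0^l1^l$. Past and future are independent given a change of symbol. Therefore
\[
\mu(uw^m)/\mu(w^m)=\mu(uw)/\mu(w)\le\mu(u)/\mu(w)\, ,
\]
and likewise on the other side. This proves \eqref{eq:H1}.

Let $\bar l$ be the mean of $q$, and put $\bar q(i)\equiv\sum_{j\ge i}q(j)$. For nonempty $y$, the probability $\nu(y)$ is $1/(2\bar l)$ times one factor for each run of $y$. A run of length $i$ contributes $q(i)$ if it is interior, $\bar q(i)$ if it touches exactly one end of $y$, and $\sum_{j\ge i}\bar q(j)$ if it is all of $y$. By \eqref{eq:qlower}, each factor lies between $(\theta_0\theta_1)^i$ and $\bar l$. In the ratio in \eqref{eq:H2}, all factors cancel except the constant and those of the runs touching the cut. This proves \eqref{eq:H2}.

We also need two moment bounds in this case. First,
\begin{align}\label{eq:ab}
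\E\,a(Y(w^m))\le K\, ,\qquad\E\,b(Y(w^m))\le K\, ,
\end{align}
because each copy of $w$ survives intact with probability $p^{|w|}$, and then contains a change of symbol.

Second, the first output run of $X_1X_2\cdots$ has finite mean length. To see this, let $B$ be the set of words of length $n$ with fewer than $\delta n$ occurrences of $01$. For small $\delta$ and large $n$ we have $c(B)\le\log|B|\le nC/2$. So $B$ has exponentially small probability, by Lemma \ref{lemma:rare}. Outside $B$, some occurrence of $01$ survives intact except with probability $(1-p^2)^{\delta n}$. The same argument applies to the last output run of $\cdots X_{-1}X_0$.

\emph{Step 3: the Kuhn--Tucker inequality is nearly tight on $w^m$.}
From here on the two cases are treated together. Put $e(x)\equiv D_\nu(x)-C|x|$, so that $e(x)\le K$ by Lemma \ref{lemma:KKT}. By \eqref{eq:S} and \eqref{eq:H2},
\begin{align}\label{eq:split}
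\big|e(xx')-e(x)-e(x')-S(x,x')\big|\le K\big(1+\E\,b(Y(x))+\E\,a(Y(x'))\big)\, .
\end{align}
For a right-infinite sequence $z$, let $\Gamma^+(z)\equiv\sigma^+(z)+\E\,a(Y(z))$. For a left-infinite one, let $\Gamma^-(z)\equiv\sigma^-(z)+\E\,b(Y(z))$. Both functions are $\mu$-integrable, by Lemma \ref{lemma:sync} and Step 2.

Fix $m$ and put $n\equiv m|w|$. Split $X_1^{nN}$ into $N$ blocks of length $n$, and mark those equal to $w^m$. This writes the input as $z_0w^mz_1w^m\cdots w^mz_J$, where some $z_i$ may be empty. Split off these pieces one at a time from the left, using \eqref{eq:split}.

Each cut is at an end of a marked block. At a left end, bound $S$ by $\sigma^-$ of the infinite past before the block. At a right end, bound it by $\sigma^+$ of the infinite future after the block. The terms involving $a$ and $b$ are bounded by \eqref{eq:ab} and by the remaining parts of $\Gamma^\pm$, since $a(yy')\le a(y)+a(y')$. Using also $e(z_i)\le K$, we get
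\[
e(X_1^{nN})\le K+\sum_{\text{marked blocks}}\Big[e(w^m)+K\big(1+\Gamma^-(\text{past})+\Gamma^+(\text{future})\big)\Big]\, .
\]
By \eqref{eq:H1}, conditioning a block to be marked multiplies the laws of its past and of its future by densities bounded by $K$. Hence
\[
\E\,e(X_1^{nN})\le K+N\mu(w^m)\big(e(w^m)+K\big)\, ,
\]
with $K$ independent of $m$ and $N$. On the other hand, \eqref{eq:dual} and optimality give
\[
\E\,e(X_1^{nN})\ge\Phi(X_1^{nN})-nNC\ge-\log(nN+1)\, .
\]
Letting $N\to\infty$ shows that $e(w^m)\ge-K$ for every $m$.

\emph{Step 4: contradiction.}
By \eqref{eq:split}, \eqref{eq:ab} and Step 3,
\[
S(w^m,w^m)\le e(w^{2m})-2e(w^m)+K\le K\, .
\]
Now send $w^{2m}$. Let $N_1$ and $N_2$ count the copies of $w$ with nonempty output in the first and second halves. They are independent Binomial$(m,1-d^{|w|})$ variables. Let $\mathcal L$ be the ordered list of these nonempty outputs.

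The list $\mathcal L$ determines the channel output. Given $\mathcal L$, the number $N_1$ and the length of the output of the first half determine each other. Given $N_1+N_2$, the list is independent of $N_1$. Therefore
\[
S(w^m,w^m)\ge H(N_1|\mathcal L)=2H(N_1)-H(N_1+N_2)=\tfrac12\log m+O(1)\, .
\]
This is unbounded, a contradiction.
\end{proof}

\subsection{The derivative of capacity}

\begin{proof}[Proof of Lemma \ref{lemma:slope}]
Let $d$ and $s$ range over a compact subinterval of $(0,1)$, on which $K$ may depend. Let $J_n(d,s)$ be the mutual information when $n$ bits of $\sX_d$ are sent with deletion probability $s$. Then
\[
J_n(d,s)=\sum_{m=0}^n\binom nm(1-s)^ms^{n-m}\,j_m\, ,
\]
where $j_m$ is the mutual information between $X_1^n$ and a uniformly chosen subsequence of length $m$. Each $j_m$ is continuous in $d$. Hence so is
\[
a_n(d)\equiv\frac1n\,\partial_sJ_n(d,s)\Big|_{s=d}\, .
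\]
We use the following identity. If $G$ is a function of a deletion pattern that does not depend on $s$, and $M$ is the number of survivors, then
\begin{align}\label{eq:score}
\partial_s\E G=-\frac{\E[G\,(M-\E M)]}{s(1-s)}\, .
\end{align}

\emph{Step 1: the slopes converge uniformly.}
Let $Y',Y''$ be the outputs of the two halves of $X=X_1^{2n}$, with lengths $M',M''$, and let $Y=Y'Y''$. The lengths are independent of each other and of $X$. So
\[
2J_n-J_{2n}=I(Y';Y''|M',M'')+I(X;M'|Y)=\E\,G(M',M'')\, ,
\]
where
\[
G(m',m'')\equiv I(Y';Y''\,|\,M'=m',M''=m'')+I\big(X;M'\,\big|\,Y,\ |Y|=m'+m''\big)\, .
\]
Given the numbers of survivors, their positions are uniform. So $G$ does not depend on $s$. Also $0\le G\le2n$. At $s=d$, optimality and \eqref{eq:FD} give
\[
\E G\le2c_n-2nC(d)\le2\log(n+1)\, .
\]
Apply \eqref{eq:score} at $s=d$, and separate the event that $M'+M''$ is farther than $n^{2/3}$ from its mean. By Hoeffding's inequality this event has probability at most $2e^{-n^{1/3}}$. Hence
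\[
2n\,|a_n(d)-a_{2n}(d)|\le K\big(n^{2/3}\log(n+1)+n^2e^{-n^{1/3}}\big)\, .
\]
So along powers of two, $a_n$ converges uniformly to a continuous function $a$.

\emph{Step 2: second derivatives.}
A uniform subsequence of length $m$ is obtained from one of length $m+1$ by deleting a uniform symbol. The position and value of that symbol undo the deletion. Thus $0\le j_{m+1}-j_m\le\log(2n)$. We have $\partial_sJ_n=-n\,\E[j_{M+1}-j_M]$ with $M\sim\text{Binomial}(n-1,1-s)$. Applying \eqref{eq:score} to this expectation gives
\[
|\partial_s^2J_n(d,s)|\le Kn^{3/2}\log(2n)\, .
\]

\emph{Step 3: conclusion.}
By \eqref{eq:FD}, Taylor's theorem and $J_n(d,d)\ge nC(d)$,
\[
C(s)\ge C(d)+(s-d)\,a_n(d)-K(s-d)^2\sqrt n\,\log(2n)-\frac{\log(n+1)}n\, .
\]
Take for $n$ a power of two within a factor two of $|s-d|^{-4/3}$. Then
\[
C(s)\ge C(d)+(s-d)\,a(d)-o(|s-d|)\, ,
\]
uniformly in $d$ and $s$. Exchanging $d$ and $s$ and using the continuity of $a$ gives the matching upper bound. Therefore $C'=a$.
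\end{proof}

\section{Discussion}
\label{sec:discussion}

Lemmas \ref{lemma:KKT} and \ref{lemma:output} used nothing about the channel beyond Definition \ref{def:regular}. We state their content separately.

\begin{thm}\label{thm:general}
For every $\kappa$-regular channel, all optimal inputs have the same output law $\nu$. This law satisfies $D_\nu(x)\le C|x|+K$ for every word $x$, with $K$ depending only on $\kappa$.
\end{thm}

This covers the usual binary models with i.i.d.\ insertions, deletions and substitutions, as well as the duplication, geometric-repeat and Poisson-repeat channels, whenever their capacity is positive.

The proofs also remove the logarithm from the block approximation \eqref{eq:FD}, provided the blocks may have variable length. Let $n$ be a multiple of $\ell$. By Lemmas \ref{lemma:phi}(ii) and \ref{lemma:segment}, the maximum of $\Phi(X)/\E|X|$ over random nonempty words of at most $n$ bits lies between $C(d)-K/n$ and $C(d)$, with $K$ absolute.

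Several questions remain.
\begin{itemize}
\item Do correlations in $\sX_d$ decay exponentially? Kanoria and Montanari \cite{KM} expect this for small $d$. Corollary \ref{coro}(i) gives exponential concentration of word frequencies for all $d$, which is a different property.
\item Can $C(d)$ be computed to accuracy $\eps$ in time polynomial in $1/\eps$? The approximation above still has a number of variables exponential in $1/\eps$.
\item Is $C$ twice differentiable? Is it convex, as suggested in \cite{Dalai}?
\item Does $\xi_*$ take only the values $0$ and $1$? Does $\sX_d$ give every word positive probability?
\end{itemize}

\appendix

\section{Proofs of preliminary results}
\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lemma:phi}]
(i) Let $Y,Y'$ be the two outputs. Conditioning on both lengths gives
\[
H\big(YY'\,\big|\,|YY'|\big)\ge H\big(Y\,\big|\,|Y|\big)+H\big(Y'\,\big|\,|Y'|\big)\, .
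\]
Also $F(xx')\le F(x)+F(x')$.

(ii) Let $Z$ be the concatenation of $j$ independent copies of $X$. Then
\[
j\Phi(X)\le\Phi(Z)\le I(Z)\le H(|Z|)+\E\,c_{|Z|}\le jC\,\E|X|+o(j)\, .
\]
For the bound on $c_n$, note that $H(|Y|)\le\log(e(1+\lambda n))$ when $|X|=n$.

(iii) Given the shift, the first $jn$ letters consist of $j-1$ whole copies and at most two further pieces of total length $n$, all independent. By (i), the conditional mutual information is at least $(j-1)\Phi(X)-Kn$. Mutual information is concave in the input law, so the same bound holds without conditioning.

(iv) By (iii), there are stationary processes with rates tending to $C$. By \eqref{eq:inf}, the rate is an infimum of weakly continuous functions. It is therefore upper semicontinuous on the compact set of stationary laws, and attains its supremum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:edit}]
(i) A word at distance $r$ from a word of length $m$ is described by a script of $m+r$ instructions, padded at the end if necessary. Of these, $r$ are `delete', `insert $0$' or `insert $1$', and the others are `copy'. The number of scripts is
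\[
\binom{m+r}r3^r\le(3/\delta)^r(1-\delta)^{-m}\, .
\]
Take $r=\rho(Y,Y')$ and $m=|Y'|$. The claim follows from $H(r)\le1+\E r$ and $-\log(1-\delta)\le2\delta$.

(ii) Reveal the outputs $V_i$ of the letters of $x$ one at a time. Replacing $V_i$ by $v$ changes $g$ by at most $|V_i|+|v|$. So the $i$th increment $\Delta_i$ of the Doob martingale satisfies $|\Delta_i|\le|V_i|+\lambda$. The exponential moment bound then gives $\E[e^{\theta\Delta_i}|V_1,\dots,V_{i-1}]\le e^{K\theta^2}$ for $|\theta|\le1/K$. Apply Chernoff's bound with $\theta=\pm\eps/(2K)$.

(iii) A maximal coupling gives
\begin{align}\label{eq:maxcoupling}
\omega(a,a')\le\sum_y|y|\,|W_a(y)-W_{a'}(y)|\, .
\end{align}
Words longer than some $m=m(\gamma,\kappa)$ contribute at most $\gamma/2$ to this sum. Classify letters by rounding the finitely many remaining probabilities to a fine enough grid.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}
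\label{app:limit}

Signals, identified when equal almost everywhere, form a compact metrizable space. Define the \emph{Poisson channel} as follows. At each point $t$ of a rate-one Poisson process it emits an independent bit of mean $\xi(t)$. The receiver sees the bits but not the times.

Take the restrictions of signals to unit intervals as letters. The probability of each output word is an iterated integral of $\xi$ and $1-\xi$, and is continuous in the letter. The output length is Poisson with mean $\lambda=1$. Write $C^\circ$ for the quantity $C$ in \eqref{eq:inf}, and $I^\circ(\xi)$ for the rate of a stationary signal.

Changing the length of a time window by at most one changes the mutual information by a bounded amount. So rates may be computed along any sequence of windows. By concavity, applying a bounded random time shift does not lower them.

\emph{Step 1: comparing the channels.}
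Let $p\le1/4$. Given a signal $\xi$ on $[0,np]$, let $Y^\circ$ be its Poisson output. Let $Y$ be the result of sampling $\xi$ and applying the deletion channel.

On each interval of length $p$, the two outputs have lengths Poisson$(p)$ and Bernoulli$(p)$. Given length one, they have the same law. As in \eqref{eq:maxcoupling}, a maximal coupling has expected edit distance at most $2(p-pe^{-p})\le2p^2$ per interval. Lemma \ref{lemma:edit}(i), with $t=np$ and $\delta=2p$, gives for any random $\xi$
\[
|I(\xi;Y)-I(\xi;Y^\circ)|\le1+np\,\psi(2p)\, .
\]

Let $\xi_{\sX}$ be the rescaling of a stationary binary process $\sX$, shifted by a uniform amount in $[0,p]$ to make it stationary. Let $\sX_\xi$ be the process obtained by sampling a stationary signal $\xi$. Sampling undoes rescaling, and $I(\xi;Y)$ is at most the mutual information between the sampled bits and $Y$. Therefore
\begin{align}\label{eq:compare}
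I^\circ(\xi_{\sX})\ge\frac{I(\sX)}p-\psi(2p)\, ,\qquad
\frac{I(\sX_\xi)}p\ge I^\circ(\xi)-\psi(2p)\, .
\end{align}
The first inequality, with $p\to0$, gives $C^\circ\ge1/9$. So the Poisson channel is $9$-regular. Lemma \ref{lemma:phi}(iv) and a uniform shift in $[0,1]$ give a signal $\xi_*$ of rate $C^\circ$ that is stationary under all real shifts. By \eqref{eq:compare},
\begin{align}\label{eq:Cclose}
|C(d)/p-C^\circ|\le\psi(2p)\, .
\end{align}
Sampling $\xi_*$ thus achieves rate at least $C(d)-2p\,\psi(2p)$. This proves (ii).

\emph{Step 2: uniqueness.}
By Lemma \ref{lemma:output}, all stationary signals of rate $C^\circ$ have the same output law. We show that this law determines the law of the signal.

Let $\nu^{(s)}$ be the law of the output of $\xi$ on $[0,\infty)$ when the Poisson process has rate $s$. For $s=1$ this is the output law. Write $\xi^1\equiv\xi$ and $\xi^0\equiv1-\xi$. For $|y|=m\ge1$,
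\[
\nu^{(s)}(y)=s^{m-1}\int_{0=t_1<t_2<\dots<t_m}e^{-st_m}\;\E\Big[\int_0^1\prod_{i=1}^m\xi^{y_i}(t+t_i)\,\mathrm dt\Big]\,\mathrm dt_2\cdots\mathrm dt_m\, .
\]
This is analytic in $\operatorname{Re}s>0$. For $s<1$, the law $\nu^{(s)}$ is obtained from $\nu^{(1)}$ by deletions. Hence $\nu^{(1)}$ determines $\nu^{(s)}$ for every $s>0$.

As $s\to\infty$, the number of ones among the first $\lfloor st\rfloor$ output bits, divided by $s$, converges in probability to $\int_0^t\xi$. So the joint laws of these integrals are determined. By stationarity, so is the law of $\xi$. Thus $\xi_*$ is the only stationary signal of rate $C^\circ$. It is ergodic by the mixture argument in the proof of Theorem \ref{thm:main}(i).

\emph{Step 3: convergence.}
Take processes as in (i). By \eqref{eq:compare} and \eqref{eq:Cclose}, the Poisson rates of their shifted rescalings tend to $C^\circ$. The rate is upper semicontinuous, so every subsequential limit is a stationary signal of rate $C^\circ$, and equals $\xi_*$ in law. The shift changes the integral over any interval by at most $2p$, so it does not affect the limit. This proves (i). \qed

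\section{Proof of Corollary \ref{coro}}

Let $\mu$ be the law of $\sX_d$, and write $C=C(d)$.

(i) Let $B_n^+$ and $B_n^-$ be the sets of atypical words in which $v$ is too frequent and too rare. Suppose that $c(B_n^+)\ge nC-o(n)$ along a subsequence. Lemma \ref{lemma:phi}(iii) then gives stationary processes whose rates tend to $C$, and in which $v$ has probability at least $\mu(v)+\eps-o(1)$. This contradicts Theorem \ref{thm:main}(i). The same argument applies to $B_n^-$. So there is $\delta>0$ such that, for large $n$, the set $B_n\equiv B_n^+\cup B_n^-$ satisfies
\[
c(B_n)\le1+\max\{c(B_n^+),c(B_n^-)\}\le n(C-\delta)\, .
\]
Lemma \ref{lemma:rare} now gives the exponential decay.

Let $X$ be a uniformly chosen codeword, and put $\beta\equiv\prob(X\in B_n)$. By Fano's inequality,
\[
nC-o(n)\le I(X)\le1+\beta n(C-\delta)+(1-\beta)c_n\, .
\]
Hence $\beta\to0$.

(ii) Stationary hidden Markov laws with $r$ states form a weakly compact set, being the continuous image of a compact set of parameters. The rate attains its supremum on this set, and by Theorem \ref{thm:main}(iii) the set does not contain $\sX_d$.

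(iii) The law $\nu_d$ is positive on all words and is not Markov. So for some $r$, at least the order of $q$,
\[
\delta\equiv\sum_{|u|=r}\ \sum_{b\in\{0,1\}}\nu_d(ub)\log\frac{\nu_d(b|u)}{q(b|u)}>0\, .
\]
Let $q'$ be the stationary Markov law of order $r$ with transition probabilities $\nu_d(b|u)$. Send $X_1^n$ drawn from $\sX_d$, and call the output $Y$. By \eqref{eq:freq},
\[
\E D_q(X_1^n)-\E D_{q'}(X_1^n)=\E\log\frac{q'(Y)}{q(Y)}=\delta pn+o(n)\, .
\]
By \eqref{eq:dual}, $\E D_{q'}(X_1^n)\ge nC-\log(n+1)$. Therefore $\max_{|x|=n}D_q(x)\ge n(C+\delta p)-o(n)$. \qed

\end{document}
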